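\documentclass[a4paper,11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bz}{\bm z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}

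\title{The mean number of affine diameters of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean number of affine diameters through a point of a convex body in $\RR^n$ whose opposite support sets contain no parallel segments. First, we prove that this number is at most $2^n-1$, with equality precisely for simplices. B\'ar\'any, Hug, and Schneider obtained this bound for planar bodies and for polytopes in general position, and left the remaining cases open. Second, we introduce affine diameters of higher order and derive the corresponding sharp bound from a weighted inequality of Fry\v{s} and Kotrbat\'y. Finally, we determine the optimal upper bound on the mean number of normals through a point of a convex body in an $n$-dimensional normed space. All three results rest on an area inequality for a natural map that need not be Lipschitz.
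\end{abstract}

\maketitle

\section{Introduction}

An affine diameter of a full-dimensional convex body $K\subset\RR^n$ is a chord whose endpoints lie in two distinct parallel supporting hyperplanes. Every point of $K$ lies on at least one such chord. How many of them can pass through a single point has been studied since the 1950s, see the survey of Soltan \cite{Soltan}.

Let $N(K,z)$ denote the number of affine diameters through $z$. This number is infinite at every interior point of a cube, so some restriction on $K$ is needed. The natural one is that $K$ and $-K$ be in \emph{general relative position}, which means that no two opposite support sets of $K$ contain parallel segments. All strictly convex bodies and all simplices have this property. Even so, $N(K,\cdot)$ can be very irregular. B\'ar\'any and Zamfirescu \cite{BZ} showed that, in the sense of Baire category, most points of most convex bodies lie on infinitely many affine diameters. In the plane, on the other hand, such points form a null set by a result of Hammer and Sobczyk \cite{HS}.

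B\'ar\'any, Hug, and Schneider \cite{BHS} investigated the mean value
$$
\overline N(K):=\frac1{|K|}\int_KN(K,z)\dd z,
$$
where $|\cdot|$ is the Lebesgue measure. For polytopes satisfying a general position assumption they found the formula
\begin{equation}\label{eq:BHS}
\overline N(K)=\frac{n+1}{|K|}\int_0^1\big|(1-t)K-tK\big|\dd t-1.
\end{equation}
By an inequality of Rogers and Shephard \cite{RS58}, the right-hand side is at most $2^n-1$, with equality only for simplices. They also proved that $\overline N(K)\leq3$ for all planar bodies with $K$ and $-K$ in general relative position. Their planar argument uses the Lipschitz continuity of a parametrization of the affine diameters, and they showed by an example that this continuity can fail for $n\geq3$. The following question was thus left open.

\begin{prob}[cf.\ \cite{BHS}]\label{prob}
Let $n\geq3$ and let $K\subset\RR^n$ be a full-dimensional convex body such that $K$ and $-K$ are in general relative position. Is it true that $\overline N(K)\leq2^n-1$?
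\end{prob}

Approximation by polytopes does not answer this question. An affine diameter through a given point may disappear under an arbitrarily small perturbation of $K$, and one has to show that such unstable diameters do not contribute to the mean.

The bodies $(1-t)K-tK$ in \eqref{eq:BHS} are the unbalanced difference bodies of Artstein-Avidan and Putterman \cite{AP}. Recently, Fry\v{s} and Kotrbat\'y \cite{FK} considered their higher-order versions $(1-t)K^p-t\Delta_pK$, where $\Delta_p\colon\RR^n\to\RR^{np}$ is the diagonal embedding. They treat the whole one-parameter family at once. Its volume is a polynomial in $t$ with non-negative coefficients in the Bernstein basis, and the integral over $t$ is controlled by a Rogers--Shephard inequality in higher dimension. Note that reversing the sign of one of the two weights turns the boundaries of this family into the union of all affine diameters.

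\subsection{Our results}

We answer Problem \ref{prob} in the affirmative and apply the same method to two related counting problems.

\subsubsection{Affine diameters}

Our first main result is the following. Here $V$ denotes the mixed volume.

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $K\subset\RR^n$ be a full-dimensional convex body such that $K$ and $-K$ are in general relative position. Then
\begin{equation}\label{eq:main}
\overline N(K)\leq\frac1{|K|}\sum_{j=0}^nV\big(-K[j],K[n-j]\big)-1\leq2^n-1.
\end{equation}
Moreover, $\overline N(K)=2^n-1$ if and only if $K$ is a simplex.
\end{thm}

The middle term of \eqref{eq:main} equals the right-hand side of \eqref{eq:BHS}. The first inequality can be strict, since $\overline N(K)=1$ for a centrally symmetric, strictly convex body. An immediate consequence is that the theorem of Hammer and Sobczyk holds in every dimension.

\begin{cor}\label{cor:finite}
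Under the assumptions of Theorem \ref{thm:main}, almost every point of $K$ lies on finitely many affine diameters.
\end{cor}

Most convex bodies are strictly convex. For them, the residual set of points found in \cite{BZ} therefore has measure zero.

\subsubsection{Higher-order affine diameters}

The chord $[x_0,x_1]$ is an affine diameter exactly when $x_1-x_0$ lies on the boundary of $K-K$. Let $p\in\NN$ and let $D_pK:=K^p-\Delta_pK$ be the higher-order difference body of Schneider \cite{Schneider70}, with the sign convention of \cite{FK}. We call $(x_0,\dots,x_p)\in K^{p+1}$ an \emph{affine diameter of order $p$} if
$$
(x_1-x_0,\dots,x_p-x_0)\in\partial D_pK.
$$
We say that it passes through $\bz=(z_1,\dots,z_p)$ if there is $t\in(0,1)$ such that $z_l=(1-t)x_0+tx_l$ for all $l=1,\dots,p$. Let $N_p(K,\bz)$ be the number of such tuples and let $\overline N_p(K)$ be its mean value over $\bz\in K^p$. Since the tuples are ordered, $\overline N_1(K)=2\overline N(K)$.

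\begin{thm}\label{thm:higher}
Let $n,p\geq2$ and let $K\subset\RR^n$ be a full-dimensional convex body such that $\Delta_pK$ and $-K^p$ are in general relative position. Then
$$
\overline N_p(K)\leq\frac2{|K|^p}\sum_{j=0}^nV\big(-\Delta_pK[j],K^p[np-j]\big)-1\leq2^{n+1}-1.
$$
Moreover, $\overline N_p(K)=2^{n+1}-1$ if and only if $K$ is a simplex.
\end{thm}

General relative position of two bodies is defined in \S\ref{ss:general}. The hypothesis again holds for strictly convex bodies and for simplices. Note that the bound does not depend on $p$.

\subsubsection{Normals in normed spaces}

Let $B\subset\RR^n$ be a convex body with $0\in\inter B$, for instance the unit ball of a norm. A \emph{$B$-normal} of $K$ is a ray $\{a-tb:t>0\}$, where $a\in\partial K$ and $b\in\partial B$ have a common outer normal vector. Let $\overline\nu(K,B)$ be the mean number of $B$-normals through a point of $K$.

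The study of this quantity goes back to Santal\'o \cite{Santalo} and Chakerian \cite{Chakerian}. For the Euclidean ball, the first inequality in \eqref{eq:normals} below was proved by Hann \cite{Hann93} for polytopes and smooth bodies, and by Hug \cite{Hug} in general. Normed planes were treated in \cite{Hann97}. Our third main result requires no smoothness of either body.

\begin{thm}\label{thm:normals}
Let $n\geq2$ and let $K,B\subset\RR^n$ be full-dimensional convex bodies in general relative position with $0\in\inter B$. Then
\begin{equation}\label{eq:normals}
\overline\nu(K,B)\leq\frac{|2K-K|}{|K|}-1\leq\sum_{j=0}^n2^j\binom nj^2-1.
\end{equation}
The last constant is optimal, even if $K$ is a polytope and $B$ is smooth, strictly convex, and origin-symmetric.
\end{thm}

The second inequality in \eqref{eq:normals} is a direct consequence of Godbersen's inequality, recently proved by Kotrbat\'y and Mouamine \cite{KM}. The optimality refers to the class of all norms. We make no claim about the best constant for the Euclidean norm.

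\subsubsection{An area inequality}

In all three problems we count the preimages of a point under a continuous map $Z\colon\sph^{d-1}\times\RR\to\RR^d$. Theorem \ref{thm:area} bounds the integral of this count by the integral of $|J|$, where $J$ is a weak Jacobian of $Z$. The proof has two steps. In Section \ref{s:caps} we apply the Rogers--Shephard inequality to small caps and show that $Z$ increases measure by at most a constant factor. In Section \ref{s:area} we use that $J$ is a non-zero polynomial in the last variable. Hence $J$ vanishes only on a null set, and this forces the unstable preimages to be negligible.

Several ingredients are classical. The covering in Lemma \ref{lem:caps} is a variant of the cap covering of Ewald, Larman, and Rogers \cite{ELR}. Fu, Pokorn\'y, and Rataj \cite{FPR} used that covering to prove finiteness results, without sharp constants, for differences of convex functions. The comparison of the number of preimages with the mapping degree follows the tradition of Rad\'o and Reichelderfer \cite{RR}. The comparison of inner with outer normals in Section \ref{s:normals} is the device of \cite{Hann93,Hug}. What is new is the localization of the covering in Proposition \ref{prop:AC} and the removal of the constant in Theorem \ref{thm:area}.

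\section{Preliminaries}

This section fixes the notation and states the results that we use without proof. Our reference for convex geometry is \cite{Schneider14}. Let $d\geq2$. We write $\ball^d$ for the closed Euclidean unit ball, $\sph^{d-1}$ for its boundary, $\sigma$ for the spherical Lebesgue measure, and $\lambda$ for the product of $\sigma$ with the Lebesgue measure on $\RR$.

\subsection{Convex bodies and caps}

Let $\calK(\RR^d)$ be the set of non-empty compact convex subsets of $\RR^d$. For $L\in\calK(\RR^d)$ we denote by $h_L$ the support function, by $F(L,u)$ the support set with outer normal $u$, and by $DL:=L-L$ the difference body. If $0\in\inter L$, then $\rho_L$ is the radial function and $\|\cdot\|_L$ the gauge function of $L$. If $L$ is full-dimensional with centroid at the origin, then $-L\subset dL$. The Rogers--Shephard inequality \cite{RS57} states that
\begin{equation}\label{eq:RS}
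|DL|\leq\binom{2d}d|L|.
\end{equation}

For $u\in\sph^{d-1}$ and $\eps>0$ we consider the cap
$$
L(u,\eps):=\{x\in L:\ip xu\geq h_L(u)-\eps\}.
$$
Let $x_0\in F(L,u)$. By convexity,
\begin{equation}\label{eq:cap1}
L(u,s\eps)\subset x_0+s\big(L(u,\eps)-x_0\big),\qquad s\geq1.
\end{equation}
In particular, if $\eps\leq\ell$ and $\diam L\leq\ell$, then
\begin{equation}\label{eq:cap2}
x_0+\tfrac\eps\ell(L-x_0)\subset L(u,\eps).
\end{equation}

\subsection{General relative position}\label{ss:general}

Two bodies $A,B\in\calK(\RR^d)$ are in general relative position if there is no $u\in\sph^{d-1}$ for which $F(A,u)$ and $F(B,u)$ contain parallel segments of positive length. For $a\in A$ and $b\in B$, one has $a+b\in F(A+B,u)$ if and only if $a\in F(A,u)$ and $b\in F(B,u)$. Consequently, $A$ and $B$ are in general relative position if and only if every $w\in\partial(A+B)$ has exactly one decomposition $w=a+b$ with $a\in A$ and $b\in B$.

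\subsection{Mixed volumes}

We call $L\in\calK(\RR^d)$ regular if $h_L$ is $C^\infty$ on $\RR^d\setminus\{0\}$ and, for all $u\in\sph^{d-1}$, the restriction $R_L(u)$ of $\nabla^2h_L(u)$ to $u^\perp$ is positive definite. In this case $\nabla h_L\colon\sph^{d-1}\to\partial L$ is the inverse of the Gauss map. Every convex body is a Hausdorff limit of regular bodies containing it. For regular $A,B$ and $\alpha,\beta\in\RR$ we have
\begin{equation}\label{eq:det}
\det(\alpha R_A+\beta R_B)=\sum_{k=0}^{d-1}\alpha^{d-1-k}\beta^ks_k(A,B;\cdot),
\end{equation}
where the coefficients $s_k(A,B;\cdot)$ are non-negative and satisfy
\begin{equation}\label{eq:mixed}
\int_{\sph^{d-1}}h_L(u)s_k(A,B;u)\dd\sigma(u)=d\binom{d-1}kV\big(L,A[d-1-k],B[k]\big)
\end{equation}
for every $L\in\calK(\RR^d)$, see \cite[\S2.5, \S3.4, and \S5.3]{Schneider14}.

We will need two inequalities for mixed volumes. In the first, the case $p=1$ is due to Artstein-Avidan and Putterman \cite{AP}, and the case $p=1$, $t=\frac12$ to Rogers and Shephard \cite{RS58}.

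\begin{thm}[{\cite[Theorem 1.5]{FK}}]\label{thm:FK}
If $K\in\calK(\RR^n)$ is full-dimensional, $p\in\NN$, and $0<t<1$, then
$$
\sum_{j=0}^nt^j(1-t)^{n-j}V\big(-\Delta_pK[j],K^p[np-j]\big)\leq|K|^p,
$$
and the inequality is strict unless $K$ is a simplex.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{KM}}]\label{thm:KM}
If $K\in\calK(\RR^n)$ and $0\leq j\leq n$, then $V(K[j],-K[n-j])\leq\binom nj|K|$. Equality holds for simplices.
\end{thm}

\subsection{Mapping degree}\label{ss:degree}

Fix an orientation of $\sph^{d-1}\times\RR$. Let $Z\colon\sph^{d-1}\times\RR\to\RR^d$ be continuous and let $U$ be a bounded open subset of its domain. The Brouwer degree $\deg(Z,U,z)$ is an integer-valued, locally constant function of $z\in\RR^d\setminus Z(\partial U)$. It does not change if $Z$ is replaced by a continuous map $Z'$ with $\max_{\cl U}|Z-Z'|<\dist(z,Z(\partial U))$. If $Z$ is smooth with Jacobian $J$, then
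\begin{equation}\label{eq:degree}
\int_U\varphi(Z)J\dd\lambda=\int_{\RR^d}\varphi(z)\deg(Z,U,z)\dd z,\qquad\varphi\in C_c\big(\RR^d\setminus Z(\partial U)\big).
\end{equation}
We refer to \cite{OR} for these facts.

\section{A Rogers--Shephard type estimate for the image measure}\label{s:caps}

In this section we introduce the map $Z$ and prove that it increases measure by at most a constant factor.

The following notation is used here and in Section \ref{s:area}. Let $A,B\in\calK(\RR^d)$ be in general relative position, with $0\in A$ and $0\in\inter B$. The body $A$ need not be full-dimensional. Put $M:=A+B$ and choose $r,R>0$ with $r\ball^d\subset B$ and $M\subset R\ball^d$. For $\theta\in\sph^{d-1}$, let
$$
\rho_M(\theta)\theta=a(\theta)+b(\theta),\qquad a(\theta)\in A,\quad b(\theta)\in B,
$$
be the unique decomposition. The map $\gamma:=(a,b)\colon\sph^{d-1}\to\RR^{2d}$ is injective, and it is continuous by uniqueness and compactness. Its image consists of all pairs of points of $A$ and $B$ with a common outer normal. Finally, we fix $\kappa\in\{0,1\}$ and define
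\begin{equation}\label{eq:Z}
Z(\theta,t):=(1-\kappa t)a(\theta)-tb(\theta),\qquad(\theta,t)\in\sph^{d-1}\times\RR.
\end{equation}
The choice $\kappa=1$ will give affine diameters and the choice $\kappa=0$ will give normals.

We begin with a covering lemma, which holds without any assumption of general position.

\begin{lemma}\label{lem:caps}
Let $A',B'\in\calK(\RR^d)$ be such that $M':=A'+B'$ is full-dimensional. Let $\emptyset\neq\mathcal U\subset\sph^{d-1}$, $\eps>0$, and $m:=2d+1$. There are finitely many $u_l\in\mathcal U$ such that the caps $A^l:=A'(u_l,m\eps)$ and $B^l:=B'(u_l,m\eps)$ have the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For each $u\in\mathcal U$ there is $l$ with $F(A',u)\subset A^l$ and $F(B',u)\subset B^l$.
\item If a measurable set $X$ contains $M'(u,\eps)$ for all $u\in\mathcal U$, then $\sum_l|A^l+B^l|\leq(8m)^d|X|$.
\end{enumerate}
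\end{lemma}

\begin{proof}
Write $C_u:=M'(u,\eps)$, and let $C_u^*$ be the image of $C_u$ under the homothety of ratio $\frac14$ centered at its centroid. By \eqref{eq:cap2}, the volumes $|C_u^*|$ are bounded away from zero. Hence there is a finite maximal family of vectors $u_l\in\mathcal U$ for which the sets $C_{u_l}^*$ are pairwise disjoint.

Let $u\in\mathcal U$. By maximality, there are $l$ and $q\in C_u^*\cap C_{u_l}$. We claim that for every $x\in C_u$,
$$
x^*:=q-\tfrac1{2d}(x-q)\in C_u.
$$
Indeed, if the centroid of $C_u$ is taken as the origin, then $(1+\frac1{2d})q\in\frac12C_u$ and $-\frac1{2d}x\in\frac12C_u$. The affine function $\phi:=h_{M'}(u_l)-\ip{\cdot}{u_l}$ is non-negative on $M'$. Since $x=mq-2dx^*$, we obtain $\phi(x)\leq m\phi(q)\leq m\eps$. In particular, for $a'\in F(A',u)$ and $b'\in F(B',u)$,
$$
\big(h_{A'}(u_l)-\ip{a'}{u_l}\big)+\big(h_{B'}(u_l)-\ip{b'}{u_l}\big)=\phi(a'+b')\leq m\eps.
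$$
Both summands are non-negative, so (a) follows.

To prove (b), observe that $A^l+B^l\subset M'(u_l,2m\eps)$. By \eqref{eq:cap1},
$$
|A^l+B^l|\leq(2m)^d|C_{u_l}|=(8m)^d|C_{u_l}^*|,
$$
and the sets $C_{u_l}^*$ are disjoint subsets of $X$.
\end{proof}

Caps need not become small as $\eps\to0$, because the bodies may have faces of positive dimension. For this reason we will apply Lemma \ref{lem:caps} to small pieces of $A$ and $B$. General relative position ensures that the resulting estimates can be added up.

\begin{prop}\label{prop:AC}
For each $T>0$ there is $C>0$ such that
$$
|Z(E)|\leq C\lambda(E)
$$
for every Borel set $E\subset\sph^{d-1}\times[-T,T]$. Here $|Z(E)|$ is the outer measure.
\end{prop}

\begin{proof}
Every open subset of $\sph^{d-1}\times\RR$ is a countable union of products $G\times I$, with $G$ compact and $I$ a compact interval, that overlap only in null sets. By outer regularity, and after enlarging $T$, it thus suffices to consider $E=G\times I$ with $G\neq\emptyset$. Below, $C_1$ and $C_2$ depend only on $d,r,R$, and $T$.

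Let $0<\delta<r$ and choose a maximal $\delta$-separated set of points $\gamma(\theta_i)=(a_i,b_i)$ in $\gamma(G)$. Put
$$
A_i:=A\cap(a_i+\delta\ball^d),\qquad B_i:=B\cap(b_i+\delta\ball^d),\qquad G_i:=\gamma^{-1}(A_i\times B_i).
$$
The compact sets $G_i$ cover $G$. If $\theta\in G_i$, then $|\gamma(\theta)-\gamma(\theta_i)|\leq2\delta$. Hence each $\theta$ belongs to at most $5^{2d}$ of the sets $G_i$, and all of them are contained in
$$
G^\delta:=\big\{\theta\in\sph^{d-1}:\dist\big(\gamma(\theta),\gamma(G)\big)\leq2\delta\big\}.
$$
We claim that
\begin{equation}\label{eq:local}
|Z(G_i\times I)|\leq C_2\,\sigma(G_i)|I|.
\end{equation}
Summing over $i$ then gives $|Z(G\times I)|\leq5^{2d}C_2\,\sigma(G^\delta)|I|$. As $\gamma$ is injective and continuous, $G^\delta$ decreases to $G$ for $\delta\to0$, and the proposition follows.

To prove \eqref{eq:local}, fix $i$ and set $M_i:=A_i+B_i$. Note that $B_i$ contains $b_i+\frac\delta{2R}(B-b_i)$, so $M_i$ is full-dimensional. Let $\mathcal U$ be the set of outer unit normals of $M$ at the points $\rho_M(\theta)\theta$ with $\theta\in G_i$. If $u$ is such a normal for $\theta$, then
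$$
a(\theta)\in F(A_i,u),\qquad b(\theta)\in F(B_i,u),\qquad h_{M_i}(u)=h_M(u)\geq r.
$$
Let $0<\eps<\delta$ be such that $|I|/\eps$ is an integer. The last relation shows that all caps $M_i(u,\eps)$, $u\in\mathcal U$, lie in the compact set
$$
X_\eps:=\{x\in M_i:\|x\|_M\geq1-\eps/r\}.
$$
Let $\Theta_\eps\subset\sph^{d-1}$ be the radial projection of $X_\eps$. In polar coordinates we get
\begin{equation}\label{eq:shell}
|X_\eps|\leq\frac{1-(1-\eps/r)^d}d\int_{\Theta_\eps}\rho_M^d\dd\sigma\leq\frac{R^d}r\,\eps\,\sigma(\Theta_\eps).
\end{equation}
As $\eps\to0$, the sets $\Theta_\eps$ decrease to the radial projection of $M_i\cap\partial M$. This projection equals $G_i$, because each point of $\partial M$ has only one decomposition.

Now apply Lemma \ref{lem:caps} to $A_i$, $B_i$, $\mathcal U$, and $\eps$. For each $\theta\in G_i$ there is $l$ with $\gamma(\theta)\in A^l\times B^l$. Since $\diam B_i\leq2\delta$, \eqref{eq:cap2} shows that $B^l$ contains a translate of $\frac\eps{2\delta}B_i$, and hence a translate of $\frac\eps{4R}B$. Therefore
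$$
\eps R\,\ball^d\subset\frac{2R^2}rDB^l.
$$
Let $[t_0,t_0+\eps]\subset I$. For $t$ in this interval,
$$
Z(\theta,t)=(1-\kappa t_0)a(\theta)-t_0b(\theta)-(t-t_0)\big(\kappa a(\theta)+b(\theta)\big),
$$
and the last term lies in $\eps R\,\ball^d$. Consequently, the image of $\gamma^{-1}(A^l\times B^l)\times[t_0,t_0+\eps]$ under $Z$ is contained in a translate of
$$
\Big(1+T+\frac{2R^2}r\Big)D(A^l+B^l).
$$
By \eqref{eq:RS}, its volume is at most $C_1|A^l+B^l|$. We divide $I$ into $|I|/\eps$ intervals of length $\eps$ and sum over these intervals and over $l$. Lemma \ref{lem:caps}(b) and \eqref{eq:shell} yield
$$
|Z(G_i\times I)|\leq\frac{|I|}\eps\,C_1(8m)^d|X_\eps|\leq C_2\,\sigma(\Theta_\eps)|I|.
$$
Letting $\eps\to0$ proves \eqref{eq:local}.
\end{proof}

\section{The weak Jacobian and the area inequality}\label{s:area}

We keep the notation of Section \ref{s:caps}. First, we construct a weak Jacobian of $Z$ by approximation. Second, we show that it controls all preimages, including those that the degree does not detect.

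\subsection{The weak Jacobian}

\begin{lemma}\label{lem:J}
There are non-negative functions $c_0,\dots,c_{d-1}\in L^\infty(\sph^{d-1})$ with
\begin{equation}\label{eq:ck}
\int_{\sph^{d-1}}c_k\dd\sigma=d\binom{d-1}kV\big(\kappa A+B,A[d-1-k],B[k]\big)
\end{equation}
such that, for a suitable orientation of $\sph^{d-1}\times\RR$, the function
$$
J(\theta,t):=\sum_{k=0}^{d-1}c_k(\theta)(1-\kappa t)^{d-1-k}(-t)^k
$$
has the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $J\neq0$ almost everywhere.
\item Identity \eqref{eq:degree} holds for every bounded open set $U$.
\item If $\kappa=0$ and $E\subset\sph^{d-1}\times(-\infty,0)$ is bounded and open, then $\int_EJ\dd\lambda\leq|\cl Z(E)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose regular bodies $A_j\supset A$ and $B_j\supset B$ converging to $A$ and $B$, respectively, with $M_j:=A_j+B_j\subset2R\,\ball^d$. Define $\gamma_j$ and $Z_j$ for the pair $(A_j,B_j)$ in the same way as $\gamma$ and $Z$. If $\theta_j\to\theta$, then every limit point of $\gamma_j(\theta_j)$ is a decomposition of $\rho_M(\theta)\theta$, and so it equals $\gamma(\theta)$. Hence $\gamma_j\to\gamma$ uniformly, and $Z_j\to Z$ uniformly on bounded sets.

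Let $u$ be the outer unit normal of $M_j$ at $\rho_{M_j}(\theta)\theta$. The correspondence between $\theta$ and $u$ is an orientation-preserving diffeomorphism of the sphere. Comparing the two expressions for the cone volume element of $M_j$ gives
\begin{equation}\label{eq:cone}
\rho_{M_j}(\theta)^d\dd\sigma(\theta)=h_{M_j}(u)\det R_{M_j}(u)\dd\sigma(u).
\end{equation}
In the variables $(u,t)$, the map $Z_j$ equals $(1-\kappa t)\nabla h_{A_j}(u)-t\nabla h_{B_j}(u)$. Its derivatives along the sphere lie in $u^\perp$, while the $u$-component of its derivative in $t$ is $-h_{\kappa A_j+B_j}(u)$. For a suitable orientation, independent of $j$, its Jacobian is therefore
$$
h_{\kappa A_j+B_j}(u)\det\big((1-\kappa t)R_{A_j}(u)-tR_{B_j}(u)\big).
$$
By \eqref{eq:det} and \eqref{eq:cone}, the Jacobian in the variables $(\theta,t)$ is
$$
J_j(\theta,t)=\sum_{k=0}^{d-1}c_{k,j}(\theta)(1-\kappa t)^{d-1-k}(-t)^k,
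$$
where
$$
c_{k,j}(\theta):=\rho_{M_j}(\theta)^d\,\frac{h_{\kappa A_j+B_j}(u)}{h_{M_j}(u)}\,\frac{s_k(A_j,B_j;u)}{\det R_{M_j}(u)}\geq0.
$$
Since $\sum_ks_k(A_j,B_j;\cdot)=\det R_{M_j}$, we have
\begin{equation}\label{eq:bounds}
\frac{r^{d+1}}{2R}\leq\sum_{k=0}^{d-1}c_{k,j}\leq(2R)^d.
\end{equation}
After passing to a subsequence, $c_{k,j}$ thus converges weakly-$*$ in $L^\infty(\sph^{d-1})$ to some $c_k\geq0$, for every $k$. Then $J_j\to J$ weakly-$*$ on bounded sets. Formula \eqref{eq:ck} follows from \eqref{eq:cone}, \eqref{eq:mixed}, and the continuity of mixed volumes.

The lower bound in \eqref{eq:bounds} passes to the limit. The polynomials $(1-\kappa t)^{d-1-k}(-t)^k$ vanish at $t=0$ to different orders, so they are linearly independent. Hence $J(\theta,\cdot)$ is a non-zero polynomial for almost every $\theta$, which proves (a).

Next, let $\varphi\in C_c(\RR^d\setminus Z(\partial U))$. For large $j$, the support of $\varphi$ is disjoint from $Z_j(\partial U)$, and $\deg(Z_j,U,\cdot)=\deg(Z,U,\cdot)$ on this support. Moreover, $\varphi(Z_j)\to\varphi(Z)$ uniformly on $U$. Passing to the limit in \eqref{eq:degree} for $Z_j$ proves (b).

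Finally, let $\kappa=0$. For $t<0$, $Z_j(\cdot,t)$ is a bijection onto $\partial(A_j+|t|B_j)$, and these boundaries are pairwise disjoint. Thus $Z_j$ is injective on $E$. As $J_j\geq0$ there, we have $\int_EJ_j\dd\lambda=|Z_j(E)|$. Every neighborhood of the compact set $\cl Z(E)$ contains $Z_j(E)$ for large $j$, and (c) follows.
\end{proof}

\subsection{The area inequality}

\begin{thm}\label{thm:area}
Let $E\subset\sph^{d-1}\times\RR$ be bounded and open. The function $z\mapsto\#\big(E\cap Z^{-1}(z)\big)$ is Lebesgue measurable, and
\begin{equation}\label{eq:area}
\int_{\RR^d}\#\big(E\cap Z^{-1}(z)\big)\dd z\leq\int_E|J|\dd\lambda.
\end{equation}
\end{thm}

\begin{proof}
Choose $T\in\NN$ with $E\subset W:=\sph^{d-1}\times(-T,T)$, and let $C$ be the constant from Proposition \ref{prop:AC}. For $i\in\NN$, divide each facet of $[-1,1]^d$ into $2^{i(d-1)}$ congruent cubes and project their relative interiors radially to the sphere. Let $\calP_i$ be the family of products of these sets with the intervals $(k2^{-i},(k+1)2^{-i})\subset(-T,T)$, $k\in\ZZ$. The members of $\calP_i$ are disjoint open sets whose closures cover $W$. Their boundaries are null sets, and their diameters tend to zero as $i\to\infty$. By Proposition \ref{prop:AC},
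$$
Y:=\bigcup_{i\in\NN}\bigcup_{U\in\calP_i}Z(\partial U)
$$
is a null set.

If $z\notin Y$, then each preimage of $z$ in $E$ belongs to a member of $\calP_i$ for every $i$. For large $i$, any given finitely many of these preimages belong to distinct members contained in $E$. Hence
$$
\#\big(E\cap Z^{-1}(z)\big)=\lim_{i\to\infty}\#\{U\in\calP_i:U\subset E,\ z\in Z(U)\},\qquad z\notin Y.
$$
The sets $Z(U)$ are $\sigma$-compact, so this proves measurability. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\int_{\RR^d}\#\big(E\cap Z^{-1}(z)\big)\dd z\leq\liminf_{i\to\infty}\sum_{U\in\calP_i,\,U\subset E}|Z(U)|.
\end{equation}

Fix $U\in\calP_i$ and put $\Omega:=\RR^d\setminus Z(\partial U)$. By Lemma \ref{lem:J}(b), the push-forward under $Z$ of the finite signed measure $J\dd\lambda$ on $U$ has density $\deg(Z,U,\cdot)$ on $\Omega$. We draw two conclusions. First, since the degree is an integer,
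$$
\big|\{z\in\Omega:\deg(Z,U,z)\neq0\}\big|\leq\int_\Omega|\deg(Z,U,z)|\dd z\leq\int_U|J|\dd\lambda.
$$
Second, the open set $U^0:=U\cap Z^{-1}\big(\{z\in\Omega:\deg(Z,U,z)=0\}\big)$ satisfies
\begin{equation}\label{eq:cancel}
\int_{U^0}J\dd\lambda=0.
\end{equation}
Each point of $Z(U)$ lies in the null set $Z(\partial U)$, or has non-zero degree, or lies in $Z(U^0)$. Proposition \ref{prop:AC} thus gives
$$
|Z(U)|\leq\int_U|J|\dd\lambda+C\lambda(U^0).
$$
With $W_i:=\bigcup_{U\in\calP_i}U^0$, we obtain
\begin{equation}\label{eq:sum}
\sum_{U\in\calP_i,\,U\subset E}|Z(U)|\leq\int_E|J|\dd\lambda+C\lambda(W_i).
\end{equation}

It remains to show that $\lambda(W_i)\to0$. Let $g_i$ be the function with values $\pm1$ that is constant on each $U\in\calP_i$ and satisfies $\int_Ug_iJ\dd\lambda=|\int_UJ\dd\lambda|$. The averages of $J$ over the members of $\calP_i$ converge to $J$ in $L^1(W)$. Therefore $\int_Wg_iJ\dd\lambda\to\int_W|J|\dd\lambda$. By \eqref{eq:cancel}, we also have $\int_{W_i}g_iJ\dd\lambda=0$. Since $|J|-g_iJ\geq0$, it follows that
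$$
\int_{W_i}|J|\dd\lambda=\int_{W_i}\big(|J|-g_iJ\big)\dd\lambda\leq\int_W\big(|J|-g_iJ\big)\dd\lambda\longrightarrow0.
$$
Consequently, for every $\eta>0$,
$$
\limsup_{i\to\infty}\lambda(W_i)\leq\lambda\big(W\cap\{|J|\leq\eta\}\big).
$$
By Lemma \ref{lem:J}(a), the right-hand side tends to zero as $\eta\to0$. Now \eqref{eq:area} follows from \eqref{eq:Fatou} and \eqref{eq:sum}.
\end{proof}

\section{Affine diameters of arbitrary order}

In this section we prove Theorems \ref{thm:main} and \ref{thm:higher}. The upper bounds come from the following consequence of Theorem \ref{thm:area}.

\begin{prop}\label{prop:two}
Let $A,B\in\calK(\RR^d)$ be in general relative position, with $0\in A$ and $0\in\inter B$. For $z\in\RR^d$, let $\mu(z)$ be the number of triples $(a,b,t)\in A\times B\times(0,1)$ such that $a+b\in\partial(A+B)$ and $z=(1-t)a-tb$. Then
$$
\int_{\RR^d}\mu(z)\dd z\leq2\sum_{k=0}^dV\big(A[d-k],B[k]\big)-|A|-|B|.
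$$
\end{prop}

\begin{proof}
Take $\kappa=1$ and $E=\sph^{d-1}\times(0,1)$, so that $\mu(z)=\#(E\cap Z^{-1}(z))$. We use Theorem \ref{thm:area}, the non-negativity of the functions $c_k$, and \eqref{eq:ck}. Since $\int_0^1(1-t)^{d-1-k}t^k\dd t=d^{-1}\binom{d-1}k^{-1}$, we get
\begin{align*}
\int_{\RR^d}\mu(z)\dd z&\leq\sum_{k=0}^{d-1}\int_{\sph^{d-1}}c_k\dd\sigma\int_0^1(1-t)^{d-1-k}t^k\dd t\\
&=\sum_{k=0}^{d-1}V\big(A+B,A[d-1-k],B[k]\big).
\end{align*}
The claim follows by linearity in the first argument.
\end{proof}

Before treating simplices, let us describe the affine diameters of order $p$ by normal vectors. The support set of $D_pK$ with normal $(u_1,\dots,u_p)$ is
$$
F(K,u_1)\times\dots\times F(K,u_p)-\Delta_pF(K,-u_1-\dots-u_p),
$$
where $F(K,0)=K$. Hence $(x_0,\dots,x_p)\in K^{p+1}$ is an affine diameter of order $p$ if and only if there are $u_0,\dots,u_p\in\RR^n$, not all zero, such that
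\begin{equation}\label{eq:balanced}
u_0+\dots+u_p=0\qquad\text{and}\qquad x_l\in F(K,u_l),\quad l=0,\dots,p.
\end{equation}
By \S\ref{ss:general}, the bodies $\Delta_pK$ and $-K^p$ are in general relative position if and only if each such tuple is determined by the differences $x_l-x_0$. This is the case for strictly convex $K$, since a non-zero $u_l$ determines $x_l$.

\begin{lemma}\label{lem:simplex}
Let $p\in\NN$ and let $S\subset\RR^n$ be an $n$-simplex. Then $\Delta_pS$ and $-S^p$ are in general relative position. Moreover, $\overline N_1(S)=2^{n+1}-2$, and $\overline N_p(S)=2^{n+1}-1$ for $p\geq2$.
\end{lemma}

\begin{proof}
Let $\beta_0,\dots,\beta_n$ be the barycentric coordinates of $S$. The outer normals at $x\in S$ are the non-negative combinations of the vectors $-\nabla\beta_j$ with $\beta_j(x)=0$. Up to a factor, the only linear relation among the gradients is $\sum_j\nabla\beta_j=0$. Hence \eqref{eq:balanced} has a non-trivial solution if and only if
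\begin{equation}\label{eq:min}
\min_{0\leq l\leq p}\beta_j(x_l)=0,\qquad j=0,\dots,n.
\end{equation}
In this case $\beta_j(x_0)=-\min_l\big(\beta_j(x_l)-\beta_j(x_0)\big)$. The differences $x_l-x_0$ thus determine the tuple, which proves the first assertion.

Let $\bz\in(\inter S)^p$ and put $m_j:=\min_{1\leq l\leq p}\beta_j(z_l)>0$. Given $x_0\in S$ and $t\in(0,1)$, define $x_l$ by $z_l=(1-t)x_0+tx_l$. Then
$$
t\min_{1\leq l\leq p}\beta_j(x_l)=m_j-(1-t)\beta_j(x_0).
$$
So \eqref{eq:min} holds if and only if $(1-t)\beta_j(x_0)\in\{0,m_j\}$ for all $j$. The solutions $(x_0,t)$ therefore correspond bijectively to the non-empty sets $I=\{j:\beta_j(x_0)>0\}$ for which $1-t=\sum_{j\in I}m_j$ is less than $1$. Different sets $I$ give different points $x_0$. Every non-empty proper subset of $\{0,\dots,n\}$ qualifies. The whole set qualifies if and only if the points $z_l$ are not all equal. This never happens for $p=1$, and it happens for almost every $\bz$ if $p\geq2$.
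\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:higher}]
Let $p\in\NN$. We may assume $0\in\inter K$. Apply Proposition \ref{prop:two} with $d=np$, $A=\Delta_pK$, and $B=-K^p$. Then $A+B=-D_pK$. For $a=\Delta_p(x_0)$ and $b=-(x_1,\dots,x_p)$, we have $a+b\in\partial(A+B)$ exactly when $(x_0,\dots,x_p)$ is an affine diameter of order $p$. Moreover,
$$
(1-t)a-tb=\big((1-t)x_0+tx_1,\dots,(1-t)x_0+tx_p\big).
$$
This point determines $t$ because $a+b\neq0$. Thus $\mu(\bz)=N_p(K,\bz)$. Mixed volumes containing more than $n$ copies of the $n$-dimensional body $A$ vanish, so
$$
\int_{K^p}N_p(K,\bz)\dd\bz\leq2\sum_{j=0}^nV\big(-\Delta_pK[j],K^p[np-j]\big)-|K|^p-|\Delta_pK|.
$$
Here $|\Delta_pK|$ equals $|K|$ if $p=1$ and is zero otherwise. Recalling that $\overline N_1(K)=2\overline N(K)$, we obtain the first inequality in each theorem.

By Theorem \ref{thm:FK} with $t=\frac12$, the sum of the mixed volumes is at most $2^n|K|^p$, and strictly less unless $K$ is a simplex. This gives the second inequality in each theorem and shows that only simplices can attain the bound. By Lemma \ref{lem:simplex}, they do.
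\end{proof}

Corollary \ref{cor:finite} follows, since an integrable function is finite almost everywhere.

\section{Normals in normed spaces}\label{s:normals}

In this last section we prove Theorem \ref{thm:normals}. For $z\in\inter K$, let $\nu(K,B,z)$ be the number of $B$-normals of $K$ through $z$. We will need the following description of its integral in the case of polytopes.

\begin{lemma}\label{lem:polytope}
Let $P\in\calK(\RR^n)$ be a full-dimensional polytope and let $B$ be strictly convex with $0\in\inter B$. Each $x\notin P$ can be written uniquely as $x=a+tb$, where $t>0$ and the points $a\in\partial P$ and $b\in\partial B$ have a common outer normal. If $Q(P)$ is the set of those $x$ for which $a-tb\in\inter P$, then
$$
\int_P\nu(P,B,z)\dd z=|Q(P)|.
$$
\end{lemma}

\begin{proof}
There is exactly one $t>0$ with $x\in\partial(P+tB)$, and $P$ and $tB$ are in general relative position. This proves the first assertion.

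Let $F$ be a proper face of $P$ and let $\pi$ be the orthogonal projection along the direction space of $F$. Let $\Lambda_F$ be the set of vectors $tb$, where $t>0$ and $b\in F(B,u)$ for some unit vector $u$ in the normal cone of $P$ at $F$. The map $\pi$ is injective on $\Lambda_F$. Indeed, $\pi b$ lies on the relative boundary of $\pi B$, so $\pi(tb)$ determines $t$ and $\pi b$. Any point of $B$ with projection $\pi b$ belongs to $F(B,u)=\{b\}$.

Consider the $\sigma$-compact set
$$
H_F:=\{(a,y)\in\relint F\times\Lambda_F:a-y\in\inter P\}.
$$
Since $\pi$ is constant on $F$, both maps $(a,y)\mapsto a\pm y$ are injective on $H_F$. Denote their images by $H_F^\pm$. For $y\in\Lambda_F$, the fibres of $H_F^\pm$ over the points $\pi F\pm\pi y$ are translates of the same set $\{a:(a,y)\in H_F\}$. Hence $|H_F^+|=|H_F^-|$ by Fubini's theorem. The sets $H_F^+$ form a partition of $Q(P)$, while the indicator functions of the sets $H_F^-$ add up to $\nu(P,B,\cdot)$ on $\inter P$. Summing over $F$ completes the proof.
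\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normals}]
We may assume $0\in K$. Use the notation of Sections \ref{s:caps} and \ref{s:area} with $d=n$, $A=K$, and $\kappa=0$. The set
$$
E:=\{(\theta,t):t>0,\ a(\theta)-tb(\theta)\in\inter K\}
$$
is bounded and open, and $\nu(K,B,z)=\#(E\cap Z^{-1}(z))$ for $z\in\inter K$. Let $E^-:=\{(\theta,-t):(\theta,t)\in E\}$. For $t>0$ we have $|J(\theta,t)|\leq J(\theta,-t)$. Theorem \ref{thm:area} and Lemma \ref{lem:J}(c) thus give
$$
\int_K\nu(K,B,z)\dd z\leq\int_E|J|\dd\lambda\leq\int_{E^-}J\dd\lambda\leq|\cl Z(E^-)|.
$$
If $(\theta,t)\in E$, then $tb(\theta)\in DK$ and $a(\theta)+tb(\theta)\notin K$. Hence $\cl Z(E^-)\subset(K+DK)\setminus\inter K$. Since $K+DK=2K-K$, this proves the first inequality in \eqref{eq:normals}. By Theorem \ref{thm:KM},
\begin{equation}\label{eq:Delannoy}
|2K-K|=\sum_{j=0}^n2^j\binom njV\big(K[j],-K[n-j]\big)\leq\sum_{j=0}^n2^j\binom nj^2|K|,
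\end{equation}
with equality for simplices. This proves the second inequality.

It remains to show that the constant is optimal. Let $L\in\calK(\RR^n)$ be regular, let $B:=DL$, and let $P_i\to L$ be full-dimensional polytopes. The body $B$ is regular and origin-symmetric. Take $x\in\inter(L+B)\setminus L$. Then $x=a+tb$ with $0<t<1$, where for some $u\in\sph^{n-1}$,
$$
a=\nabla h_L(u)\qquad\text{and}\qquad b=\nabla h_L(u)-\nabla h_L(-u).
$$
By strict convexity, $a-tb=(1-t)\nabla h_L(u)+t\nabla h_L(-u)$ lies in $\inter L$. For large $i$ we have $x\notin P_i$. Write $x=a_i+t_ib_i$ as in Lemma \ref{lem:polytope}. Every limit point of the bounded sequence $(a_i,b_i,t_i)$ gives a representation of $x$ of the same kind with respect to $L$, so it equals $(a,b,t)$. Hence $a_i-t_ib_i\in\inter P_i$, that is, $x\in Q(P_i)$, for all large $i$. Lemma \ref{lem:polytope} and Fatou's lemma yield
$$
\liminf_{i\to\infty}\overline\nu(P_i,B)\geq\frac{|L+B|-|L|}{|L|}=\frac{|2L-L|}{|L|}-1.
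$$
Letting $L$ tend to a simplex and using the equality case of \eqref{eq:Delannoy} finishes the proof.
\end{proof}

\end{document}
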